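\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\tetr}{tetr}
\DeclareMathOperator{\slog}{slog}

\title{The word growth of groups of small period growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a residually finite $2$-group of intermediate word growth whose period growth is slower than every iterated logarithm. We also show that Petschick's groups of small period growth have intermediate word growth when they act on a regular tree, and that his group on a tree of growing valency has exponential word growth. This answers one of his questions and settles another up to the precise intermediate growth type. The main tool is an entropy argument that proves subexponential growth without any strict reduction of length.
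\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of measuring a finitely generated periodic group $G$. The \emph{word growth} counts the elements of length at most $n$, and the \emph{period growth} $\pi_G(n)$ is the largest order of such an element. We write $f \precsim g$ if $f/g$ is bounded. Put $\tetr_2(0)=1$ and $\tetr_2(h+1)=2^{\tetr_2(h)}$, and let $\slog_2(n)$ be the largest $h$ with $\tetr_2(h)\le n$.

Petschick \cite{Pet22} constructed an infinite residually finite $2$-group $P$ with $\pi_P\precsim 8^{\slog_2 n}$. He also constructed groups $K_r$ acting on regular rooted trees such that, for every $\epsilon>0$, one has $\pi_{K_r}\precsim n^\epsilon$ once $r$ is large. He closes with the following questions (Q3 and Q4 in his numbering).
\begin{description}
\item[Q1] Can a finitely generated residually finite periodic group combine exponential word growth with sublinear period growth?
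\item[Q2] What is the word growth of $P$ and of the groups $K_r$?
\end{description}
He expected these groups to have subexponential word growth, and proposed them as candidates for slow intermediate growth.

Behind these questions lies the problem of how close a group of intermediate growth can come to having finite exponent. In the residually finite case it cannot have finite exponent, by Zel'manov's solution of the restricted Burnside problem \cite{Zel90,Zel91}. For Grigorchuk's first group \cite{Gri84} and for many spinal groups of intermediate growth, Bartholdi and \v{S}uni\'k \cite{BS01} give polynomial bounds on the period growth. We know of no earlier group of intermediate growth whose period growth is bounded by a power of $\log n$. Our first result goes far below this, and also below the bound known for $P$.

\begin{theorem}\label{thm:slow}
There is a finitely generated residually finite $2$-group $G$ of intermediate word growth such that
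\[
\pi_G\precsim 5^{\slog_2 n}.
\]
\end{theorem}

The groups of \cite{Pet22} themselves behave as follows.

\begin{theorem}\label{thm:petschick}
\begin{enumerate}
\item The group $P$ has exponential word growth.
\item For every $r\ge3$ the group $K_r$ has intermediate word growth. Its growth is at least $\exp(cn^{\alpha_r})$ for some $c>0$, where $\alpha_r\to1$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

Thus \textbf{Q1} has a positive answer. Moreover, period growth as small as $8^{\slog_2 n}$ is compatible with both intermediate and exponential word growth. Theorem~\ref{thm:petschick} answers \textbf{Q2} within the trichotomy of polynomial, intermediate and exponential growth. We do not determine the exact growth type of $K_r$, and our method gives no explicit upper bound for it.

The upper bounds on word growth come from a general theorem. Let $A$ be a non-trivial finite elementary abelian $p$-group of any rank, and let $\omega\colon A\setminus\{0\}\to A$ be a map whose image generates $A$. Let $K(A,\omega)$ be the group of automorphisms of the tree of strings over $A$ generated by the rooted translations and by $b=(0\colon b;\ y\colon\omega(y))$. These are constant spinal groups in the sense of \cite{BGS03,Pet21}. They include the groups $K_r$, and in rank one they are the GGS groups of prime degree, such as those of \cite{GS83}.

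\begin{theorem}\label{thm:general}
If $K(A,\omega)$ is periodic, then it has intermediate word growth.
\end{theorem}

The classical proofs of subexponential growth \cite{Gri84,BS01} show that taking sections shortens every element by a definite proportion. Bartholdi and Pochon \cite{BP09} and Francoeur \cite{Fra20} showed that it suffices to have few \emph{incompressible} elements, i.e.\ elements that are never shortened. In their applications, on the ternary tree, these elements are described explicitly. We have no such description for $K_r$. Instead we show that exponentially many incompressible elements would contain long Cartesian products, and that the choices in such products are incompatible with periodicity.

\subsection*{Organisation}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:products} we find the Cartesian products, and in Section~\ref{sec:sweeps} we turn them into dynamical objects that we call sweeps. Section~\ref{sec:general} shows that the relevant sweeps do not exist, which proves Theorem~\ref{thm:general}. Theorems~\ref{thm:slow} and~\ref{thm:petschick} are proved in Sections~\ref{sec:slow} and~\ref{sec:transience}. We end with some questions.

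\section{Spinal groups and singular points}\label{sec:prelim}

Groups act on the right. The section of a tree automorphism $g$ at a vertex $\sigma$ is defined by $(\sigma x).g=(\sigma.g)(x.g|_\sigma)$, so that $(gh)|_\sigma=g|_\sigma h|_{\sigma.g}$. We write $\st_H(\sigma)$ for a vertex stabiliser and $\St(k)$ for the stabiliser of the $k$th layer. Logarithms are natural unless a base is given.

Fix a prime $p$. Let $A_0,A_1,\dots$ be non-trivial finite elementary abelian $p$-groups, and let $\omega_k\colon A_k\setminus\{0\}\to A_{k+1}$ be maps whose images generate. We write $A_k$ additively. It acts on the tree of type $(A_k,A_{k+1},\dots)$ by translating the first letter. Let $b_k$ be the automorphism of this tree that fixes the first layer and has sections
\[
b_k|_0=b_{k+1},\qquad b_k|_y=\omega_k(y)\quad(y\ne0).
\]
It has order $p$. Put $G_k=\langle A_k,b_k\rangle$. Then $\st_{G_k}(0)|_0=G_{k+1}$, so these groups are spherically transitive, infinite and residually finite. Constant data give the groups $K(A,\omega)$.

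For $p=2$ we name two kinds of level. Let $e_1,\dots,e_r$ be the standard basis of $\F_2^r$, and put $\overline{e_i}=e_i+(e_1+\dots+e_r)$. Level $k$ is \emph{antipodal of rank $r$} if $A_k=A_{k+1}=\F_2^r$, $\omega_k(\overline{e_i})=e_i$ for all $i$, and $\omega_k$ vanishes elsewhere. It is \emph{expanding} if $\omega_k$ is a bijection onto the standard basis of $A_{k+1}$. The group $K_r$ is obtained when all levels are antipodal of rank $r$. It is periodic for $r\ge3$, see \cite{Pet21} and \cite[Section~3]{Pet22}. The group $P$ is obtained by starting with $A_0=\F_2^3$ and repeating the pattern antipodal, antipodal, expanding.

A \emph{syllable} is an element $ab_k^\lambda$ with $a\in A_k$ and $0\ne\lambda\in\F_p$. Every $g\in G_k$ can be written as $u_1\cdots u_na$ with syllables $u_i$ and $a\in A_k$. The least such $n$ is the \emph{length} $|g|$. The balls $B(n)$ for this length are finite, and their sizes $\gamma(n)$ are submultiplicative. The group has exponential word growth if and only if $\kappa=\lim\frac1n\log\gamma(n)$ is positive.

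Each syllable has one first layer section that is a non-trivial power of $b_{k+1}$, and its other sections are rooted. In a shortest word, consecutive syllables contribute these powers to different sections. Hence
\begin{equation}\label{eq:length}
\sum_{v\in A_k}\bigl|g|_v\bigr|\le|g|,\qquad \bigl|g|_v\bigr|\le\lceil|g|/2\rceil .
\end{equation}

Let $X$ be the set of sequences $x_0x_1\dots$ with $x_k\in A_k$ and almost all $x_k$ zero, and let $\xi=000\dots$. Let $X_k\subset X$ be the finite set of sequences that vanish after their first $k$ letters. For $V\subseteq X$ put $V|_\sigma=\{x\mid\sigma x\in V\}$. We write $V\approx W$ if the symmetric difference is finite, and say that $g$ \emph{commensurates} $V$ if $V.g\approx V$.

For $g\in G_0$ and $x\in X$ there is a $c(g,x)\in\F_p$ such that the section of $g$ at the prefix of $x$ of length $k$ equals $b_k^{c(g,x)}$ for all large $k$. Indeed, this holds for the generators, with $c(a,\cdot)=0$ and $c(b_0,\cdot)$ the indicator function of $\xi$. It passes to products, with
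\[
c(gh,x)=c(g,x)+c(h,x.g).
\]

\emph{From here to the end of Section~\ref{sec:general} the data are constant.} We write $K=K(A,\omega)$ and $d=|A|$.

Put $\Sing(g)=\{x\in X\mid c(g,x)\ne0\}$. Suppose that $g=u_1\cdots u_na$ with $u_i=a_ib^{\lambda_i}$, and let $x_i=\xi.(u_1\cdots u_i)^{-1}$. (These points form the inverted orbit of the word, cf.\ \cite{BE12}.) Then $c(g,x)$ is the sum of the $\lambda_i$ with $x_i=x$. In particular $|\Sing(g)|\le|g|$, and we call $g$ \emph{incompressible} if equality holds. By \eqref{eq:length}, the sections at layer $k$ have length at most one when $2^k\ge|g|$, and their lengths then add up to $|\Sing(g)|$. So this is the notion of \cite{Fra20}.

A tuple $(g_1,\dots,g_J)$ is a \emph{chain}, with \emph{blocks} $g_j$, if
\[
|\Sing(g_1\cdots g_J)|=|g_1|+\dots+|g_J|.
\]
Equivalently, the blocks are incompressible and the sets $\Sing(g_j).(g_1\cdots g_{j-1})^{-1}$ are pairwise disjoint. A run of consecutive blocks of a chain is a chain. Multiplying adjacent blocks produces a chain, and lengths add. Since $c(g,vx)=c(g|_v,x)$, it follows from \eqref{eq:length} that $(g_j|_{v.g_1\cdots g_{j-1}})_j$ is a chain for every $v\in A$, and that the total lengths of these $d$ chains add up to that of the original one.

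Let $I(n)$ be the set of incompressible elements of length $n$. As $I(n+m)\subseteq I(n)I(m)$, the limit $\theta=\lim\frac1n\log|I(n)|\ge-\infty$ exists, and $|I(n)|\ge e^{\theta n}$. The next lemma is a case of the criterion of \cite{BP09,Fra20}. We include the short proof.

\begin{lemma}\label{lem:theta}
If $\kappa>0$, then $\theta>0$.
\end{lemma}

\begin{proof}
Suppose that $\theta\le0$, and fix $C$ with $\gamma(L)\le C^L$ for all $L\ge1$. Given $0<\epsilon<1$, choose $L$ with $\max(1,|I(L)|)\le e^{\epsilon L}/2$, and $k$ with $2^k\ge L$. Write each element of $B(NL)$ as a product of $N$ elements of $B(L)$.

The number of elements with at most $\epsilon N$ factors outside $I(L)$ is at most $e^{\epsilon(1+\log C)NL}$. For any other element, the sections at layer $k$ have total length at most $(L-\epsilon)N$. There are at most $e^{\kappa(L-\epsilon)N+o(N)}$ such elements. Since $\gamma(NL)\ge e^{\kappa NL}$ and $\kappa>0$, we get $\kappa\le\epsilon(1+\log C)$. This fails for small $\epsilon$.
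\end{proof}

\begin{lemma}\label{lem:germ}
Suppose that $K$ is periodic and that $1\ne s\in K\cap\St(1)$. Then there are $x\in\Sing(s)$ and a power $h$ of $s$ that fixes $x$ and $x.s$, with $c(h,x)=c(h,x.s)\ne0$.
\end{lemma}

\begin{proof}
Put $\tau(g)=\sum_xc(g,x)$. Taking sections of a word syllable by syllable shows that, for $g\in K$ and $v\in A$, the section $g|_v$ acts on the first layer as translation by
\[
\sum_{u\ne v}\tau(g|_u)\,\omega(v-u).
\]
Let $k\ge1$ be maximal with $s\in\St(k)$. Applying the formula to the sections of $s$ at layer $k-1$, we find a vertex $\sigma$ of layer $k$ with $\tau(s|_\sigma)\ne0$. The set $\sigma X$ is a union of finite $\langle s\rangle$-orbits. So $c(s,\cdot)$ has non-zero sum over some orbit $O$. Take $h=s^{|O|}$ and $x\in O\cap\Sing(s)$.
\end{proof}

\section{Products of incompressible elements}\label{sec:products}

The following proposition does not require periodicity.

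\begin{prop}\label{prop:products}
Suppose that $\theta>0$. Then there are $m\in\N$ and $\beta>0$ with the following property. For every $J$ there are non-empty sets $F_1,\dots,F_J\subseteq B(m)$ such that every element of $F_1\times\dots\times F_J$ is a chain, and $|F_j|>d$ for at least $J/\beta$ indices $j$.
\end{prop}

The idea is as follows. Long blocks of a random incompressible element are almost independent. Passing to sections shortens the blocks, and with suitable conditioning it does not increase their dependence. We descend until the blocks have bounded length. On the way we must merge blocks that become short too early, and most of the work goes into showing that this costs little entropy.

We use standard properties of Shannon entropy $H$, see \cite{CT06}. Let $D=(D_1,\dots,D_N)$ be a random tuple, and let $Z$ be a random variable that determines $N$. The \emph{total correlation} $\TC(D\mid Z)$ is the average over $z$ of
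\[
\sum_jH(D_j\mid Z=z)-H(D\mid Z=z).
\]
This difference is the relative entropy of the conditional law of $D$ with respect to the product of its marginals. We need three facts. Such uses of conditioning to remove correlation are well known, cf.\ \cite{Aus20}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $Y=(Y_j)_j$ and each $Y_j$ is a function of $D_j$, then $\TC(D\mid Z,Y)\le\TC(D\mid Z)$.
\item\label{T2} Let $Q_v=(Q_{v,j})_j$ be tuples, with $v$ in a finite ordered set. Suppose that, given $Z$, the entry $D_j$ and the family $(Q_{v,j})_v$ determine each other for every $j$. Then
\[
\sum_v\TC\bigl(Q_v\mid Z,(Q_u)_{u<v}\bigr)\le\TC(D\mid Z).
\]
\item\label{T3} Partition the entries of $D$ into groups in a way determined by $Z$. The total correlations of the individual groups add up to at most $\TC(D\mid Z)$. Replacing every group by a function of that group does not increase the total correlation.
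\end{enumerate}

To check these, fix the value of $Z$. For \ref{T1}, use $H(D_j\mid Y)\le H(D_j)-H(Y_j)$ and $H(D\mid Y)\ge H(D)-\sum_jH(Y_j)$. For \ref{T2}, the chain rule gives $H(D)=\sum_vH(Q_v\mid(Q_u)_{u<v})$ and $H(D_j)\ge\sum_vH(Q_{v,j}\mid(Q_u)_{u<v})$. For \ref{T3}, the total correlation of $D$ is that of the tuple of groups plus those of the individual groups, and relative entropy does not increase under maps.

\subsection*{Cuts}
Let $n$ be a power of two and let $g\in I(n)$. Fix a shortest word for $g$, and absorb its last rooted letter into the last syllable, so that $g=u_1\cdots u_n$. Let $\sigma$ be a vertex, and let $S=\{0=i_0<\dots<i_N=n\}$ be a set of \emph{cuts}. We write $g_\sigma[S]$ for the chain whose $j$th block is
\[
(u_{i_{j-1}+1}\cdots u_{i_j})\big|_{\sigma.u_1\cdots u_{i_{j-1}}}.
\]
The product of its blocks is $g|_\sigma$. We regard $g_\sigma[S]$ only as a sequence of group elements, so it does not record the numbers $i_j$. Fix an integer $s$ with $2^s\ge2d$.

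\begin{lemma}\label{lem:cuts}
There are sets of cuts $S_\sigma^t$, for all vertices $\sigma$ and all $t\ge0$, with the following properties.
\begin{enumerate}
\item $S_\sigma^{t+1}\subseteq S_\sigma^t$, and $S_\sigma^t=\{0,n\}$ if $2^t\ge n$. At the root, $S^t$ consists of the multiples of $2^t$ when $2^t\le n$.
\item $S_\sigma^{t+1+s}\subseteq S_{\sigma v}^t\subseteq S_\sigma^{t+1}$ for all $v\in A$.
\item All blocks of $g_\sigma[S_\sigma^t]$ have length at most $2^t$.
\item $\sum_{|\sigma|=k}(|S_\sigma^t|-2)\le8n/2^t$ for all $k$.
\end{enumerate}
Let the \emph{shape} of $(\sigma,t)$ consist of the sequence of block lengths of $g_\sigma[S_\sigma^t]$, together with the information, for all $j$ and all $t'\ge t$, whether the $j$th cut lies in $S_\sigma^{t'}$.
\begin{enumerate}[resume]
\item The shape of $(\sigma,t+1)$ and the block lengths of $g_{\sigma v}[S_\sigma^{t+1}]$ determine, for each $j$, whether the $j$th cut of $S_\sigma^{t+1}$ lies in $S_{\sigma v}^t$. They also determine the shape of $(\sigma v,t)$.
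\end{enumerate}
\end{lemma}

\begin{proof}
The sets at the root, and those with $2^t\ge n$, are prescribed by (1). We define the others by induction on the layer and downward induction on $t$. By \eqref{eq:length}, the blocks of $g_{\sigma v}[S_\sigma^{t+1}]$ have length at most $2^t$.

Start with the subset $S_{\sigma v}^{t+1}\cup S_\sigma^{t+1+s}$ of $S_\sigma^{t+1}$. Scan the remaining points of $S_\sigma^{t+1}$ from left to right. Add a point if the block of the section at $\sigma v$, from the last chosen cut to the next point of $S_\sigma^{t+1}$, would otherwise be longer than $2^t$. The result is $S_{\sigma v}^t$, and it satisfies (1), (2), (3) and (5).

The two blocks adjacent to an added point have total length greater than $2^t$. So at most $2n/2^t$ points are added on the whole layer. By induction, the sum in (4) is at most
\[
\frac{8n}{2^{t+1}}+d\cdot\frac{8n}{2^{t+1+s}}+\frac{2n}{2^t}\le\frac{8n}{2^t}.\qedhere
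\]
\end{proof}

Now let $g$ be uniformly distributed in $I(n)$, and put $D_\sigma^t=g_\sigma[S_\sigma^t]$. The entropy lost by merging blocks is measured by
\[
\Delta_k^t=\sum_{|\sigma|=k}H(D_\sigma^t\mid D_\sigma^{t+1}).
\]

\begin{lemma}\label{lem:telescope}
For every $\epsilon>0$ there is a $t_0$ such that, for every $k$ and all $n$ large in terms of $k$,
\[
\sum_{t\ge t_0}\Delta_k^t\le3\epsilon n.
\]
\end{lemma}

\begin{proof}
The chain $D_\sigma^{t+1}$ is determined by $D_\sigma^t$ and a subset of its interior cuts. By Lemma~\ref{lem:cuts}(4), it follows that $\sum_{|\sigma|=k}H(D_\sigma^{t+1}\mid D_\sigma^t)\le8n/2^t$. We use the identity $H(U\mid V)=H(U)-H(V)+H(V\mid U)$ and telescope, obtaining
\[
\sum_{t\ge t_0}\Delta_k^t\le\sum_{|\sigma|=k}\bigl(H(D_\sigma^{t_0})-H(g|_\sigma)\bigr)+\frac{16n}{2^{t_0}}.
\]
The element $g$ is determined by its sections at layer $k$ and its action on that layer. Hence $\sum_\sigma H(g|_\sigma)\ge\theta n-O_k(1)$.

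The sum $C=\sum_he^{-(\theta+\epsilon)|h|}$ over all incompressible $h$ is finite. The weights $\prod_j\bigl(e^{-(\theta+\epsilon)|h_j|}/2C\bigr)$ define a probability measure on the non-empty finite sequences $(h_j)$ of incompressible elements. There are at most $8n/2^{t_0}+d^k$ blocks on layer $k$, and their total length is $n$. So Gibbs' inequality gives
\[
\sum_{|\sigma|=k}H(D_\sigma^{t_0})\le(\theta+\epsilon)n+\bigl(8n/2^{t_0}+d^k\bigr)\log(2C).
\]
It remains to choose $t_0$ with $(16+8\log(2C))/2^{t_0}\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:products}]
\emph{Choice of scales.} Put $\epsilon=\theta/24s$ and take $t_0$ from Lemma~\ref{lem:telescope}. Choose $t_1\ge t_0+s$ so large that
\begin{equation}\label{eq:t1}
\sum_{t>t_1}\frac{9d(t+2)+2^{s+4}}{2^t}\le\frac\theta4,\qquad\frac{\theta\,2^{t_1}}{18}\ge\log d+3.
\end{equation}
Put $m=2^{t_1}$ and $\beta=\log|B(m)|$. These constants do not depend on $J$.

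Fix $J$ and an integer $T_0\ge t_1$, and let $n$ be large in terms of both. In particular, we may assume that for $k,t\le2T_0$ the chains $D_\sigma^t$ of layer $k$ have at most $9n/2^t$ blocks altogether. For $T_0<T\le2T_0$ put
\[
\Lambda(T)=\sum_{k=1}^{T-t_1}\ \sum_{t=T-k-s}^{T-k-1}\Delta_k^t.
\]
Each pair $(k,t)$ occurs for at most $s$ values of $T$, and always $k\le2T_0$ and $t\ge t_0$. By Lemma~\ref{lem:telescope} we can therefore fix $T$ with $\Lambda(T)\le6s\epsilon n=\theta n/4$.

\emph{Descent.} Put $k_1=T-t_1$. For $|\sigma|=k\le k_1$ let $D_\sigma=D_\sigma^{T-k}$. Let $Y_\sigma$ record, for each block of $D_\sigma$, its action on the first layer and the lengths of its first layer sections. Let $Q_{\sigma v}=g_{\sigma v}[S_\sigma^{T-k}]$. Order $A$, let $Z_\sigma$ be constant at the root, and define
\[
Z_{\sigma v}=\bigl(Z_\sigma,\,Y_\sigma,\,(Q_{\sigma u})_{u<v}\bigr).
\]
By Lemma~\ref{lem:cuts}(5) and induction, $Z_\sigma$ determines the shape of $(\sigma,T-k)$. Moreover, $D_{\sigma v}$ arises from $Q_{\sigma v}$ by multiplying adjacent blocks according to a pattern determined by $Z_{\sigma v}$. Given $Y_\sigma$, the $j$th block of $D_\sigma$ and the family of $j$th blocks of the $Q_{\sigma v}$ determine each other. Hence \ref{T1}, \ref{T2} and \ref{T3} yield
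\[
\sum_{v\in A}\TC(D_{\sigma v}\mid Z_{\sigma v})\le\TC(D_\sigma\mid Z_\sigma).
\]
At the root there are $n/2^T$ blocks, all lying in $I(2^T)$, and their joint entropy is at least $\theta n$. Writing $\eta(T)=2^{-T}\log|I(2^T)|-\theta$, we conclude that
\begin{equation}\label{eq:tc}
\sum_{|\sigma|=k_1}\TC(D_\sigma\mid Z_\sigma)\le\eta(T)\,n.
\end{equation}
Note that $\eta(T)\to0$ as $T\to\infty$.

\emph{Entropy.} Put $h_k=\sum_{|\sigma|=k}H(D_\sigma\mid Z_\sigma)$, so that $h_0\ge\theta n$. Let $|\sigma|=k<k_1$ and $t=T-k$. By the chain rule,
\begin{align*}
H(D_\sigma\mid Z_\sigma)&=H(Y_\sigma\mid Z_\sigma)+\sum_vH(Q_{\sigma v}\mid Z_{\sigma v})\\
&\le H(Y_\sigma\mid Z_\sigma)+\sum_v\bigl(H(D_{\sigma v}\mid Z_{\sigma v})+H(Q_{\sigma v}\mid D_{\sigma v})\bigr).
\end{align*}
Each block contributes at most $\log\bigl(d(2^t+1)^d\bigr)\le d(t+2)$ to $H(Y_\sigma\mid Z_\sigma)$. By Lemma~\ref{lem:cuts}(2), the chain $Q_{\sigma v}$ is determined by $D_{\sigma v}^{t-1-s}$ and a subset of its interior cuts. Since $D_{\sigma v}=D_{\sigma v}^{t-1}$, summing over the layer gives
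\[
h_k-h_{k+1}\le\frac{9d(t+2)+2^{s+4}}{2^t}\,n+\sum_{t'=t-1-s}^{t-2}\Delta_{k+1}^{t'}.
\]
Put $M=9n/m$, which bounds the number of blocks on layer $k_1$. Summing over $k$ and using \eqref{eq:t1}, we find
\begin{equation}\label{eq:entropy}
h_{k_1}\ge\theta n-\theta n/4-\Lambda(T)\ge\theta n/2\ge(\log d+3)M.
\end{equation}

\emph{Windows.} For each $\sigma$ of layer $k_1$ and each value $z$ of $Z_\sigma$, divide $D_\sigma$ into windows of $J$ consecutive blocks and a remainder of fewer than $J$ blocks. Conditioned on $Z_\sigma=z$, each window is a random chain in $B(m)^J$. Give it the weight $\mathbb P(Z_\sigma=z)$. The total weight is at most $M/J$.

The remainders contribute at most $d^{k_1}J\beta$ to $h_{k_1}$, and this is at most $M$ for large $n$. The windows of entropy less than $(\log d+1)J$ contribute at most $(\log d+1)M$. No window has entropy above $J\beta$. So by \eqref{eq:entropy}, the windows of entropy at least $(\log d+1)J$ have total weight at least $M/(J\beta)$. By \eqref{eq:tc} and \ref{T3}, one of them has total correlation at most $\eta(T)mJ\beta/9$.

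Let $T_0\to\infty$, and take a limit point of the laws of these windows on the finite set $B(m)^J$. It is supported on chains, and has total correlation zero and entropy at least $(\log d+1)J$. So it is a product measure. Let $F_j$ be the support of its $j$th factor. Then $\sum_j\log|F_j|\ge(\log d+1)J$ and $\log|F_j|\le\beta$. Hence at least $J/\beta$ of the sets have more than $d$ elements.
\end{proof}

\section{Sweeps}\label{sec:sweeps}

A \emph{sweep} is a sequence $(u_i,V_i)_{i\in\Z}$ of syllables $u_i$ and subsets $V_i\subseteq X$ such that
\[
V_{i-1}.u_i\subseteq V_i\qquad\text{and}\qquad\xi\in V_i\setminus V_{i-1}.u_i
\]
for all $i$. One may think of $V_i$ as a set of points that have been used up. Each syllable uses a new point. We call the time $i$ \emph{marked} if $V_i.b=V_i$.

The sweeps form a compact metrisable space in the product topology, on which the shift acts. The condition that $0$ is marked is closed. A random sequence is \emph{stationary} if its law is shift-invariant. Let $\delta$ be the supremum, over all stationary random sweeps, of the probability that $0$ is marked; put $\delta=0$ if there are no sweeps. If there are sweeps, then the supremum is attained, by compactness and upper semicontinuity. Taking limits of empirical measures shows that, in any single sweep, the marked positive times have upper density at most $\delta$.

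We shall prove that exponential growth forces $\delta>0$, and in the next section that $\delta=0$.

\begin{lemma}\label{lem:flux}
Let $(g_j,W_j)_{j\in\Z}$ be a stationary random sequence with $g_j\in B(m)$, $W_j\subseteq X$ and $W_{j-1}.g_j\subseteq W_j$. Then almost surely $W_{j-1}.g_j\approx W_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $k\ge1$. Rooted elements preserve $X_k$. A power of $b$ can move a point out of $X_k$ only if that point is of the form $0^{k-1}y\xi$. So an element of $B(m)$ moves at most $md$ points out of $X_k$, and
\[
|W_1\cap X_k|\ge|W_0\cap X_k|-md+|(W_1\setminus W_0.g_1)\cap X_k|.
\]
By stationarity, the last term has expectation at most $md$. Now let $k\to\infty$.
\end{proof}

Sweeps have sections. Given a sweep and a vertex $\sigma$ of layer $k\ge1$, define $\sigma_i$ for $i\in\Z$ by $\sigma_0=\sigma$ and $\sigma_i=\sigma_{i-1}.u_i$. Put $f_i=u_i|_{\sigma_{i-1}}$ and $U_i=V_i|_{\sigma_i}$. Then $U_{i-1}.f_i\subseteq U_i$.

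We say that $\sigma$ is \emph{visited at time $i$} if $\sigma_i=0^k$. At each time, exactly one vertex of each layer is visited. If $\sigma$ is visited at time $i$, then $f_i$ is a non-trivial power of $b$, and $\xi\in U_i\setminus U_{i-1}.f_i$. Otherwise $f_i\in A$. Suppose that the visits are unbounded in both directions. Multiplying the $f_i$ from one visit to the next, we then obtain a sweep indexed by the visits, the \emph{section at $\sigma$}. A visit $i$ is marked in the section if and only if $V_i|_{0^k}$ is $b$-invariant. This holds in particular if $i$ is marked in the original sweep.

For a stationary random sweep, let $\sigma$ be uniform on layer $k$ and independent of the sweep. Then $(u_i,V_i,\sigma_i)_i$ is stationary. By the ergodic theorem, almost surely every vertex is either never visited, or visited with positive frequency in both directions.

\begin{lemma}\label{lem:sections}
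Consider a stationary random sweep.
\begin{enumerate}
\item For every $k\ge1$, the set $V_0|_{0^k}$ is $b$-invariant with probability at most $\delta$.
\item Suppose that $0$ is marked with probability $\delta>0$. Then almost surely every visited vertex of the first layer is visited at some marked positive time.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma$ in layer $k$, let $\rho(\sigma)$ be the frequency of its visits at positive times. Let $\mu(\sigma)$ be the frequency of those visits at which $V_i|_{0^k}$ is $b$-invariant. Both exist almost surely. If $\sigma$ is visited, its section is a sweep. Hence $\mu(\sigma)\le\delta\rho(\sigma)$ in all cases. As $\sum_\sigma\rho(\sigma)=1$, summing and taking expectations gives (1).

For (2), let $\mu'(v)\le\mu(v)\le\delta\rho(v)$ be the frequency of the marked visits to $v\in A$. The sum of the $\mu'(v)$ has expectation $\delta$. So $\mu'(v)=\delta\rho(v)$ almost surely.
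\end{proof}

\begin{prop}\label{prop:delta}
If $K$ is periodic and has exponential word growth, then $\delta>0$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:theta}, Proposition~\ref{prop:products} applies. Choose the origin uniformly among $1,\dots,J$, let $J\to\infty$ along a subsequence, and pass to a suitable ergodic component. We obtain a stationary ergodic sequence $(F_j)_{j\in\Z}$ of non-empty subsets of $B(m)$. Every choice of elements from finitely many consecutive sets is a chain, and $|F_0|>d$ with positive probability. Put
\[
W_j=\bigcup_{i\le j}\ \bigcup_{g_i\in F_i,\dots,g_j\in F_j}\Sing(g_i).g_i\cdots g_j.
\]
For every $g\in F_j$ we have
\begin{equation}\label{eq:W}
W_{j-1}\cap\Sing(g)=\varnothing,\qquad(W_{j-1}\cup\Sing(g)).g\subseteq W_j.
\end{equation}
Apply Lemma~\ref{lem:flux} to $g_j=\varphi(F_j)$, for each of the finitely many choice functions $\varphi$ on the non-empty subsets of $B(m)$. We see that, almost surely, $W_{j-1}.g\approx W_j$ for all $j$ and all $g\in F_j$. Thus $gg'^{-1}$ commensurates $W_{j-1}$ whenever $g,g'\in F_j$.

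We now fix one choice function $\varphi$. Let $F\subseteq B(m)$ have more than $d$ elements. Choose distinct $g,g'\in F$ with $s=gg'^{-1}\in\St(1)$, and take $x$ and $h$ from Lemma~\ref{lem:germ}. Since $0\ne c(s,x)=c(g,x)-c(g',x.s)$, we have $x\in\Sing(g)$ or $x.s\in\Sing(g')$. So we can choose $\varphi(F)\in\{g,g'\}$ and $x_F\in\Sing(\varphi(F))$ such that $h_F=h$ fixes $x_F$ and $c(h_F,x_F)\ne0$. On smaller sets, define $\varphi$ arbitrarily.

Fix a shortest word $u_1\cdots u_\ell a$ for each $\varphi(F)$, and concatenate the words for the $\varphi(F_j)$. Absorb each final rooted letter into the next syllable. In the word for $\varphi(F_j)$, put $w_i=u_1\cdots u_i$ and $x_i=\xi.w_i^{-1}$, and attach to the $i$th syllable the set
\[
V=(W_{j-1}\cup\{x_1,\dots,x_i\}).w_i.
\]
The points $x_i$ are distinct and make up $\Sing(\varphi(F_j))$. Almost surely there are infinitely many syllables in both directions, so by \eqref{eq:W} we have defined a sweep.

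Suppose that $|F_j|>d$, and let $i$ be the index with $x_i=x_{F_j}$. The element $h'=w_i^{-1}h_{F_j}w_i$ commensurates the set $V$ above, fixes $\xi$, and satisfies $c(h',\xi)\ne0$. For all large $k$, its section at $0^k$ is a generator of $\langle b\rangle$, because $b$ has prime order. Also for all large $k$, the finite symmetric difference of $V$ and $V.h'$, which does not contain $\xi$, misses $0^kX$. So $V|_{0^k}$ is $b$-invariant for all large $k$.

By the ergodic theorem, there is a single $k$ that works for a set of indices $j$ of positive frequency. Each index contributes at most $m$ syllables. Hence we have a sweep in which $V_i|_{0^k}$ is $b$-invariant for a set of positive times of positive upper density. This condition is closed, so a limit of empirical measures is a stationary random sweep for which it holds with positive probability. Lemma~\ref{lem:sections}(1) gives $\delta>0$.
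\end{proof}

\section{Conjugates of the generators and the proof of Theorem~\ref{thm:general}}\label{sec:general}

When $A$ has large rank, a sweep may visit only a small part of the tree. Its sections then lie in proper subgroups of $K$, which change from layer to layer. For a subgroup $R\le A$ put $L(R)=\langle R,b\rangle$, and define
\[
R_0=R,\qquad R_{k+1}=\langle\omega(y)\mid0\ne y\in R_k\rangle,\qquad L_k=L(R_k).
\]
The group $L_0$ preserves the set of vertices $\Sigma_k=R_0\times\dots\times R_{k-1}$, and its sections at these vertices lie in $L_k$. The next lemma is in the spirit of the arguments of Grigorchuk and Wilson \cite{GW03}, Pervova \cite{Per05} and Garrido \cite{Gar16}, which find the whole group among the sections of a subgroup.

\begin{lemma}\label{lem:conjugates}
Let $K$ be periodic. Suppose that $H\le L_0$ contains an $L_0$-conjugate of $b$ and an $L_0$-conjugate of each member of a generating set of $R$. Then there is a $k$ such that $\st_H(\sigma)|_\sigma=L_k$ for all $\sigma\in\Sigma_k$.
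\end{lemma}

\begin{proof}
Put $H_k=\st_H(0^k)|_{0^k}\le L_k$. Let $E_0$ be the given generating set, with $0$ removed. Let $E_{k+1}$ be the family of the elements $\omega(y)$, indexed by those $0\ne y\in R_k$ with $\omega(y)\ne0$. So $E_k$ generates $R_k$.

A \emph{frame at level $k$} is a finite tree with the following data. Its vertices are labelled by cosets in $H_k\backslash L_k$. Each edge is oriented and carries a letter, which takes the label of its initial vertex to that of its final vertex by right multiplication. The letter lies either in $R_k$ or in $\langle b\rangle\setminus\{1\}$; in the second case we call the edge \emph{costly}. Finally, for $b$ and for each member of $E_k$, a vertex is specified whose label is fixed by that element. We call it the \emph{terminal} of the element. The \emph{cost} of a frame is the number of costly edges. By assumption there is a frame at level $0$.

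\emph{Lifting frames.} Suppose that a frame at level $k$ is given. Then $H_k$ contains conjugates of generators of $R_k$, so it is transitive on $R_k$. Therefore $L_k$ is transitive on $(H_k\backslash L_k)\times R_k$, and
\[
\psi(H_kz,0.z)=H_{k+1}\,z|_0
\]
defines a map from this set to $H_{k+1}\backslash L_{k+1}$. It satisfies $\psi(Cg,v.g)=\psi(C,v)\,g|_v$ for $g\in L_k$.

Form the graph with vertices $(\alpha,v)$, where $\alpha$ is a vertex of the frame and $v\in R_k$, and label it using $\psi$. An edge from $\alpha$ to $\alpha'$ with letter $g$ gives edges from $(\alpha,v)$ to $(\alpha',v.g)$ with letters $g|_v$. This graph is a disjoint union of copies of the tree, which we call \emph{sheets}. They are permuted regularly by the translations of $R_k$. Each costly edge has exactly one costly lift, namely the one at $v=0$, and no other lift is costly.

At the terminal $\alpha$ of $e\in E_k$, the vertices $(\alpha,v)$ and $(\alpha,v+e)$ have the same label. Join them by an edge with trivial letter, for every $v$. The graph is now connected. If $\alpha$ is the terminal of $b$, then the label of $(\alpha,0)$ is fixed by $b$, and that of $(\alpha,y)$ by $\omega(y)$. So every spanning tree is a frame at level $k+1$. Hence frames exist at all levels, and their minimal costs $\ell_k$ do not increase.

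Suppose that some costly edge separates the terminals of two members $e,e'$ of $E_k$. Then each of its lifts lies on a cycle. Indeed, if the lift is in sheet $\mathcal S$, we can go around it through the sheets $\mathcal S+e$, $\mathcal S+e+e'$ and $\mathcal S+e'$. If $e+e'=0$, the sheet $\mathcal S+e$ alone suffices. So we can choose a spanning tree without the costly lift, and the cost drops.

\emph{The cost becomes zero.} Assume instead that $\ell_k=\ell>0$ for all $k\ge k_0$. Then $E_k$ is non-empty for these $k$. In a frame of minimal cost, no costly edge separates two terminals of members of $E_k$. Their labels thus lie in one $R_k$-orbit. As $R_k$ is abelian and generated by $E_k$, this orbit consists of a single coset $C$.

The path to the terminal of $b$ gives a word $z=u_1\cdots u_\ell a$ over $R_k\cup\langle b\rangle$ such that $Cz$ is fixed by $b$. By minimality, it has exactly $\ell$ syllables, and $a\ne0$. All pairs $(C,v)$ have the same image under $\psi$. Take the lift of $z$ that ends at $(Cz,0)$, and the lifts that end at $(Cz,y)$ for the indices $y$ of $E_{k+1}$. Identifying their initial vertices gives a star-shaped frame at level $k+1$. Its cost is at most $\ell$, so it is exactly $\ell$ and minimal.

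Suppose that $E_{k+1}$ has at least two members. Then the arms belonging to the indices $y$ contain no costly edge, since such an edge would separate two of their terminals. So the arm ending at $(Cz,0)$ has $\ell$ costly edges. But its last syllable is not costly, because $a\ne0$. This is a contradiction.

So for every $k>k_0$ the family $E_k$ has a single member $a_k$, and $R_k=\langle a_k\rangle$. Then $ba_k$ moves the vertex $0$, and $(ba_k)^p|_0=ba_{k+1}$. Hence $\ord(ba_k)\ge p\cdot\ord(ba_{k+1})$ for all $k>k_0$. This is impossible in a periodic group.

Therefore $\ell_k=0$ for some $k$. In a frame of cost zero, all labels lie in one $R_k$-orbit. As before this is a single coset, which is now fixed by $b$ as well. Thus $H_k=L_k$. Since each $H_j$ is transitive on $R_j$, the group $H$ is transitive on $\Sigma_k$. So for $\sigma\in\Sigma_k$ the group $\st_H(\sigma)|_\sigma$ is conjugate to $H_k$ by an element of $L_k$, and equals $L_k$.
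\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
An infinite finitely generated periodic group is not virtually nilpotent. So by Gromov's theorem \cite{Gro81} its growth is not polynomial. Suppose that $K$ has exponential growth. By Proposition~\ref{prop:delta}, there is a stationary random sweep in which $0$ is marked with probability $\delta>0$. Almost surely it has the following three properties.
\begin{enumerate}[label=(\roman*)]
\item $V_{i-1}.u_i\approx V_i$ for all $i$.
\item Every visited vertex of the first layer is visited at a marked positive time.
\item Let $\rho$ be a vertex and $R\le A$, and put $U_i=V_i|_{\rho_i}\cap\xi.L(R)$. If $L(R)$ commensurates $U_0$, then $U_i=U_0$ for infinitely many $i>0$.
\end{enumerate}
The first two are Lemmas~\ref{lem:flux} and~\ref{lem:sections}(2). For the third, note that a commensurated subset of the orbit $\xi.L(R)$ is determined, up to complement, by its finite edge boundary in the Schreier graph. So there are only countably many such subsets. Apply the Poincar\'e recurrence theorem to the stationary sequence $(u_i,V_i,\rho_i)_i$, with $\rho$ uniform on its layer, once for each subset. Fix a sweep with these properties.

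Let $v\in A$ be the vertex visited at time $1$, and put
\[
R=\langle\omega(y)\mid y\ne0\text{ and }v-y\text{ is visited}\rangle.
\]
The vertex of the first layer visited at time $i$ is $v-v_i$. It follows that all the elements $z_i=(u_1\cdots u_i)|_v$ lie in $L_0=L(R)$. Put $W=V_0|_v$, and let $H$ be the subgroup of those elements of $L_0$ that commensurate $W$. By (i) we have $W.z_i\approx V_i|_{v_i}$.

If $i>0$ is marked, then $V_i|_{v_i}$ is invariant under $b|_{v_i}$, and therefore
\[
z_i\,(b|_{v_i})\,z_i^{-1}\in H.
\]
By (ii) we may choose $i$ so that $v-v_i$ is any given visited vertex. Hence $H$ contains conjugates of $b$ and of all the listed generators of $R$. Let $k$ be as in Lemma~\ref{lem:conjugates}.

Put $\sigma=0^k.z_1^{-1}\in\Sigma_k$ and $\rho=v\sigma$. Then $\rho$ is visited at time $1$. The set $V_0|_\rho=W|_\sigma$ is commensurated by $\st_H(\sigma)|_\sigma=L_k$. The sections $f_i=u_i|_{\rho_{i-1}}$ with $i\ge1$ lie in $L_k$. So the sets $U_i=V_i|_{\rho_i}\cap\xi.L_k$ satisfy $U_{i-1}.f_i\subseteq U_i$, and the inclusion is strict for $i=1$. By (iii), applied to $R_k$, there is an $i\ge1$ with $U_i=U_0$. Then
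\[
U_0.f_1\cdots f_i\subsetneq U_0,
\]
which is impossible because $f_1\cdots f_i$ has finite order.
\end{proof}

\section{Oscillating valency and the proof of Theorem~\ref{thm:slow}}\label{sec:slow}

We return to non-constant data, now with $p=2$. The effect of antipodal levels on element orders was discovered in \cite[Section~3]{Pet22}. We use it in the following form.

\begin{lemma}\label{lem:order}
Suppose that the levels $k$ and $k+1$ are antipodal of rank $r$. Then every $g\in G_0$ with $|g|\le r/4$ has order dividing $2^{k+3}$.
\end{lemma}

\begin{proof}
Let $g\in G_j$. If $g\in\St(1)$, its sections have length at most $|g|$. Otherwise $g^2\in\St(1)$, and the sections $g|_vg|_{v.g}$ of $g^2$ have length at most $|g|$ by \eqref{eq:length}. It therefore suffices to show that $g^8=1$ for $g\in G_k$ with $|g|\le r/4$.

The element $h=g^4$ lies in $\St(2)$ and has length at most $r$. So each of its first layer sections is a word of at most $r$ letters from $\{b_{k+1},e_1,\dots,e_r\}$. Any two occurrences of $b_{k+1}$ in such a word are separated by at most $r-2$ basis vectors, whose sum cannot be one of the $\overline{e_i}$. Hence every second layer section of $h$ lies in $\langle b_{k+2}\rangle$ or in $A_{k+2}$. Thus $h^2=1$.
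\end{proof}

Small period growth needs levels of very large rank. For subexponential growth we shall return to long stretches of bounded rank. The point of the construction is that climbing back to the previous rank after each return only about doubles the number of levels used.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
We arrange the levels in stages $i=1,2,\dots$. Each stage starts at rank $8$. Stage $i$ consists of
\begin{itemize}
\item $i$ antipodal levels of rank $8$, then
\item $i!$ rounds, each made up of $20$ expanding levels followed by two antipodal levels, and then
\item one level leading back to $\F_2^8$, with any map $\omega_k$ whose image generates.
\end{itemize}
Let $G=G_0$. It is finitely generated, infinite and residually finite.

Put $t_0=8$ and $t_{h+1}=2^{t_h}-1$. By induction, $t_h\ge4\tetr_2(h)$. In every stage, the $j$th round ends with two antipodal levels of rank $t_{20j}$. If $i!<j\le(i+1)!$, this happens in stage $i+1$, before level
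\[
\sum_{l=1}^i(l+22\,l!+1)+(i+1)+22j\le(44+o(1))j.
\]
Given $n$, take $j=\lfloor\slog_2(n)/20\rfloor+1$, so that $n\le\tetr_2(20j)\le t_{20j}/4$. By Lemma~\ref{lem:order}, the group $G$ is a $2$-group, and with respect to the generating set $A_0\cup\{b_0\}$ we have
\[
\pi_G(n)\le2^{(2.2+o(1))\slog_2n}.
\]
As $2^{2.2}<5$, this is the required bound.

Let $\gamma_k$ and $\kappa_k$ be the growth function and the exponential growth rate of $G_k$. The first inequality in \eqref{eq:length} gives $\kappa_k\le\kappa_{k+1}$. Fix $L$, choose $i$ with $2^i\ge2L$, and let $k$ be the first level of stage $i$. We claim that a word with at most $2L$ syllables that is trivial in $K_8$ is also trivial in $G_k$.

The recursions defining the two groups agree for $i$ levels. Apply them formally, in the free product $\F_2^8*C_2$. The word acts trivially on layer $i$, and its formal sections there reduce to elements with at most one syllable, as in \eqref{eq:length}. Such an element is trivial in $K_8$ only if it is trivial in the free product. This proves the claim.

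Consequently $\gamma_k(L)\le\gamma_{K_8}(L)$, and by submultiplicativity
\[
\kappa_0\le\kappa_k\le\tfrac1L\log\gamma_{K_8}(L).
\]
The right side tends to zero by Theorem~\ref{thm:general}. So $G$ has subexponential growth. Being infinite and periodic, it does not have polynomial growth.
\end{proof}

\section{Transience and the proof of Theorem~\ref{thm:petschick}}\label{sec:transience}

If the rank grows quickly and never returns, the behaviour is different. We detect this with a random walk, following the method of stabilising configurations and germs due to Kaimanovich and Vershik \cite{KV83} and Erschler \cite{Ers04}.

\begin{prop}\label{prop:transient}
Let $A_k=\F_2^{r_k}$, and suppose that the image of each $\omega_k$ contains the standard basis of $A_{k+1}$. If $\sum_k(5^k/r_k)^{1/2}<\infty$, then $G_0$ has exponential word growth.
\end{prop}

\begin{proof}
Consider the Schreier graph on $X$ for the generating set $S=(A_0\setminus\{0\})\cup\{b_0\}$, which consists of involutions. We first show that the simple random walk from $\xi$ is transient.

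For $f\colon X\to\mathbb R$, let $\mathcal E(f)$ be the sum of $(f(x)-f(y))^2$ over all edges $\{x,y\}$. Let $\mathcal E_k(f)$ be the same sum over the edges within $X_k$, and let $m_k(f)$ be the mean of $f$ on $X_k$. We identify $X_k$ with the $k$th layer of the tree, and claim that for $k\ge1$
\begin{equation}\label{eq:poincare}
\sum_{y\in A_{k-1}}\bigl(f(0^{k-1}y)-m_k(f)\bigr)^2\le5^{k-1}\mathcal E_k(f).
\end{equation}
For $k=1$ this holds because $X_1$ spans a complete graph. Assume it for $k$, and put $r=r_k$.

Ignoring loops, the graph on $X_{k+1}$ contains disjoint copies $X_kz$ of the graph on $X_k$, one for each $z\in A_k$. Choose $y_i$ with $\omega_{k-1}(y_i)=e_i$, and put $q_i=0^{k-1}y_i$. These points are distinct, and $b_0$ joins $q_iz$ to $q_i(z+e_i)$. Write $f_z(x)=f(xz)$ and $\mu(z)=m_k(f_z)$. Let $\mathcal H$ be the sum of $(\mu(z)-\mu(z+e_i))^2$ over the edges of the hypercube $A_k$. Split each difference into three terms by inserting $f_z(q_i)$ and $f_{z+e_i}(q_i)$. Applying \eqref{eq:poincare} to each $f_z$, we obtain
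\[
\mathcal H\le3\cdot5^{k-1}\mathcal E_{k+1}(f).
\]

The Laplacian of the hypercube has eigenvalue $2j$ on the characters of weight $j$. The mean of $\mu$ is $m_{k+1}(f)$, so $\sum_z(\mu(z)-m_{k+1}(f))^2\le\mathcal H/2$. Hence
\[
\sum_z\bigl(f_z(0^k)-m_{k+1}(f)\bigr)^2\le2\sum_z\bigl(f_z(0^k)-\mu(z)\bigr)^2+\mathcal H\le5^k\mathcal E_{k+1}(f).
\]
This proves \eqref{eq:poincare}. Expanding $\mu$ in characters and using the Cauchy--Schwarz inequality, we also find
\[
\bigl(m_k(f)-m_{k+1}(f)\bigr)^2=\bigl(\mu(0)-m_{k+1}(f)\bigr)^2\le\frac{\mathcal H}{2^r}\sum_{j=1}^r\binom rj\frac1{2j}\le\frac{2\mathcal H}{r+1}.
\]
If $f$ has finite support, then $m_k(f)\to0$, and so
\[
|f(\xi)|\le\Bigl(1+\sum_{k\ge1}\bigl(6\cdot5^{k-1}/r_k\bigr)^{1/2}\Bigr)\,\mathcal E(f)^{1/2}.
\]
Thus $\xi$ has positive capacity, which is equivalent to transience, see \cite[Section~2]{Woe00}.

Now let $(g_n)$ be the simple random walk on $G_0$ with respect to $S$, starting at the identity. The value $c(g_n,\xi)\in\F_2$ changes only when $\xi.g_n=\xi$ and the next step is $b_0$. By transience, it is almost surely eventually constant. Inserting a first step $b_0$ changes the limit, so both values occur with positive probability.

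The probability that the limit is $0$, as a function of the starting point, is a bounded harmonic function on $G_0$. Along the walk it converges almost surely to the indicator function of this event, so it is not constant. By Avez's theorem \cite{Ave74}, a group of subexponential growth has no non-constant bounded harmonic function for a simple random walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:petschick}]
For the group $P$ we have $r_k\ge\tetr_2(\lfloor k/3\rfloor)$, so (1) follows from Proposition~\ref{prop:transient}. The first assertion of (2) is a case of Theorem~\ref{thm:general}.

For the lower bound, put $U=\{0,\overline{e_1},\dots,\overline{e_r}\}$. Choose a maximal set $D\subseteq\F_2^r$ such that the sets $v+U$, for $v\in D$, are disjoint. Then $|D|\ge2^r/(r+1)^2$.

The conjugate $b^x$ of $b$ by $x\in\F_2^r$ has a non-trivial section at $v$ only if $x\in v+U$. These sections are $b,e_1,\dots,e_r$. For $n\ge1$, every element of $B(n)$ is a word of at most $(2r+1)n$ of these letters. So any family of elements of $B(n)$ indexed by $D$ occurs as the family of sections of a product of at most $(2r+1)|D|n$ conjugates of $b$. Thus
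\[
\gamma\bigl((2r+1)|D|n\bigr)\ge\gamma(n)^{|D|}.
\]
Iterating gives $\gamma(n)\ge\exp(cn^{\alpha_r})$ for some $c>0$, where
\[
\alpha_r=\frac{\log|D|}{\log\bigl((2r+1)|D|\bigr)}=1-O\Bigl(\frac{\log r}r\Bigr).
\]
The syllable length is at most the word length for $A\cup\{b\}$, and that word length is at most $2|g|+1$. So the same bound holds for the word growth, with a different $c$.
\end{proof}

\section{Open questions}\label{sec:questions}

The proof of Theorem~\ref{thm:general} uses compactness several times, and it leaves the finer part of \textbf{Q2} open.
\begin{description}
\item[Q3] Is the word growth of $K_r$ bounded by $\exp(n^\alpha)$ for some $\alpha=\alpha(r)<1$?
\end{description}
Along the family $K_r$, the word growth approaches the exponential as the bound on the period growth improves. We do not know whether this is forced.
\begin{description}
\item[Q4] Let $G$ be an infinite finitely generated residually finite $p$-group with $\pi_G(n)=n^{o(1)}$. Must its word growth exceed $\exp(n^\alpha)$ for every $\alpha<1$?
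\end{description}
Finally, the bound in Theorem~\ref{thm:slow} cannot be replaced by a constant while the group remains residually finite. Our methods say nothing about whether some other infinite group of finite exponent has intermediate growth.

\begin{thebibliography}{BGS03}

\bibitem[Aus20]{Aus20} T.~Austin, \emph{Multi-variate correlation and mixtures of product measures}, Kybernetika \textbf{56} (2020), 459--499.

\bibitem[Ave74]{Ave74} A.~Avez, \emph{Th\'eor\`eme de Choquet--Deny pour les groupes \`a croissance non exponentielle}, C. R. Acad. Sci. Paris S\'er. A \textbf{279} (1974), 25--28.

\bibitem[BE12]{BE12} L.~Bartholdi and A.~Erschler, \emph{Growth of permutational extensions}, Invent. Math. \textbf{189} (2012), 431--455.

\bibitem[BGS03]{BGS03} L.~Bartholdi, R.~I.~Grigorchuk and Z.~\v{S}uni\'k, \emph{Branch groups}, Handbook of Algebra, vol.~3, North-Holland, 2003, 989--1112.

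\bibitem[BP09]{BP09} L.~Bartholdi and F.~Pochon, \emph{On growth and torsion of groups}, Groups Geom. Dyn. \textbf{3} (2009), 525--539.

\bibitem[BS01]{BS01} L.~Bartholdi and Z.~\v{S}uni\'k, \emph{On the word and period growth of some groups of tree automorphisms}, Comm. Algebra \textbf{29} (2001), 4923--4964.

\bibitem[CT06]{CT06} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.

\bibitem[Ers04]{Ers04} A.~Erschler, \emph{Boundary behavior for groups of subexponential growth}, Ann. of Math. (2) \textbf{160} (2004), 1183--1210.

\bibitem[Fra20]{Fra20} D.~Francoeur, \emph{On the subexponential growth of groups acting on rooted trees}, Groups Geom. Dyn. \textbf{14} (2020), 1--24.

\bibitem[Gar16]{Gar16} A.~Garrido, \emph{Abstract commensurability and the Gupta--Sidki group}, Groups Geom. Dyn. \textbf{10} (2016), 523--543.

\bibitem[Gri84]{Gri84} R.~I.~Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

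\bibitem[GW03]{GW03} R.~I.~Grigorchuk and J.~S.~Wilson, \emph{A structural property concerning abstract commensurability of subgroups}, J. London Math. Soc. (2) \textbf{68} (2003), 671--682.

\bibitem[Gro81]{Gro81} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem[GS83]{GS83} N.~Gupta and S.~Sidki, \emph{On the Burnside problem for periodic groups}, Math. Z. \textbf{182} (1983), 385--388.

\bibitem[KV83]{KV83} V.~A.~Kaimanovich and A.~M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem[Per05]{Per05} E.~L.~Pervova, \emph{Maximal subgroups of some non locally finite $p$-groups}, Internat. J. Algebra Comput. \textbf{15} (2005), 1129--1150.

\bibitem[Pet21]{Pet21} J.~M.~Petschick, \emph{Two periodicity conditions for spinal groups}, arXiv:2112.12428.

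\bibitem[Pet22]{Pet22} J.~M.~Petschick, \emph{Groups of small period growth}, arXiv:2201.04525.

\bibitem[Woe00]{Woe00} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\bibitem[Zel90]{Zel90} E.~I.~Zel'manov, \emph{Solution of the restricted Burnside problem for groups of odd exponent}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 42--59.

\bibitem[Zel91]{Zel91} E.~I.~Zel'manov, \emph{A solution of the restricted Burnside problem for $2$-groups}, Mat. Sb. \textbf{182} (1991), 568--592.

\end{thebibliography}

\end{document}
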